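\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{question}[definition]{Question}
\newtheorem{claim}[definition]{Claim}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Hull}{Hull}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\dens}{dens}
\newcommand{\F}{\mathcal F}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\SCC}{\mathrm{SCC}}
\newcommand{\CCcl}{\mathrm{CC}_{\mathrm{cl}}}
\newcommand{\res}{\mathord{\restriction}}
\newcommand{\cat}{{}^\frown}

\title{Chang's conjecture for closed sets}
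\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\emph{2020 MSC.} 03E02, 03E35, 03E55, 03E57}

\begin{document}

\begin{abstract}
We prove that under Martin's Maximum every coloring $c:[\omega_2]^{<\omega}\to\omega_1$ takes only countably many values on some closed set of order type $\omega_1$. This establishes the consistency of the Club Chang's Conjecture and settles two questions of Todorcevic and Zhang. The same conclusion can be forced, together with the continuum hypothesis, from a measurable cardinal of Mitchell order~$2$. It does not follow from the Proper Forcing Axiom.
\end{abstract}
\maketitle

\section{Introduction}

Ramsey's theorem fails at $\omega_1$ as badly as it can: by Todorcevic \cite{T87}, there is a coloring $c:[\omega_1]^2\to\omega_1$ that takes every value on every uncountable set. At $\omega_2$, large cardinals restore two fragments of it. The first is \emph{Chang's conjecture}, proved consistent by Silver, which says that every $c:[\omega_2]^{<\omega}\to\omega_1$ takes countably many values on some uncountable set. The second is \emph{Friedman's property} \cite{Friedman}, proved consistent by Shelah \cite[Chapter XI]{Shelah}, which says that every $c:\omega_2\to\omega$ is constant on a closed copy of $\omega_1$. Here a \emph{closed copy} of an ordinal $\tau$ is the range of a continuous strictly increasing map on $\tau$. Both statements follow from Martin's Maximum (MM) \cite{FMS}, and it is natural to ask how far they can be combined.

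Todorcevic and Zhang \cite{TZ} recently showed that homogeneity is out of the question. For each uncountable $\kappa$ they found a coloring $[\kappa]^2\to\omega$ that takes every value on every set of order type $\omega_1$ which is stationary in its supremum. What remains possible is a reduction from $\omega_1$ colors to countably many. On stationary sets this can be done in a model obtained by Kunen's method \cite{Kunen} from a huge cardinal, see \cite[Lemma 2.20]{GZ}. On closed sets it amounts to the \emph{Club Chang's Conjecture} of Cox and Shelah \cite{CS}. A consistency proof using closed sets of indiscernibles was announced in that preprint, but to our knowledge it was withdrawn. The problem is posed as open in \cite[Questions 5.1 and 5.2]{TZ}, already for pairs and for arbitrarily large $\kappa$: is there $c:[\kappa]^2\to\omega_1$ that takes all values, or at least uncountably many, on every closed copy of $\omega_1$?

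Our main result is the following.

\begin{theorem}\label{thm:main}
Assume Martin's Maximum. For every $c:[\omega_2]^{<\omega}\to\omega_1$ there is a closed copy $A\subseteq\omega_2$ of $\omega_1$ such that $c$ is constant on $[A]^1$ and $c''[A]^{<\omega}$ is countable.
\end{theorem}

So under MM both questions have a negative answer for every $\kappa\geq\omega_2$. A positive answer is consistent as well (Proposition \ref{prop:PFA}), so both are independent of ZFC, relative to large cardinals. Neither the strength of MM nor its cardinal arithmetic is needed for the negative answer.

\begin{theorem}\label{thm:CH}
Suppose that $\kappa$ carries a normal measure concentrating on measurable cardinals. Then there is a forcing extension in which $2^\omega=\omega_1$, $2^{\omega_1}=\omega_2=\kappa$, and the conclusion of Theorem \ref{thm:main} holds.
\end{theorem}

The classical proofs of Chang's conjecture from MM enlarge a countable elementary submodel $\omega_1$ many times without adding countable ordinals. They give no control over which ordinal is added next, whereas a closed set requires the supremum of the earlier ordinals to be added at each limit stage. Our new ingredient is Proposition \ref{prop:closing}: if the enlargements are arranged in an $\omega_2$-branching tree, then along some branch the supremum \emph{can} be added. It is proved by applying MM to a poset that makes $\omega_2$ of countable cofinality. It implies that the natural poset for adding $A$ is semiproper, and a second application of MM produces $A$.

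Several older ideas are used. Trees of models, and the link between Namba forcing and Chang's conjecture, come from Rubin and Shelah \cite{RS} and Shelah \cite[Chapters XI and XII]{Shelah}. Cummings and Magidor \cite{CM} apply MM to a Namba forcing followed by a collapse, and the poset for shooting a chain is the one studied by Feng and Jech \cite{FJ}. The closest recent positive result on closed sets is the rainbow Ramsey theorem of Jakob and Zhang \cite{JZ}, which concerns countable-to-one colorings and also uses strong forms of Chang's conjecture to obtain semiproperness.

The following notation is used throughout. Let $\F$ be the set of all functions from $\omega_2^{<\omega}$ to $\omega_1$.

\begin{definition}
For a countable $x\subseteq\F$, let $\delta_x=\sup\{f(\emptyset)+1:f\in x\}$. A set $a\subseteq\omega_2$ is \emph{$x$-small} if $f(s)<\delta_x$ for all $f\in x$ and $s\in a^{<\omega}$.
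\end{definition}

Subsets and increasing unions of $x$-small sets are $x$-small. By a \emph{model} we mean a countable $N\prec H(\theta)$, where $\theta$ is regular and sufficiently large for the objects under discussion. In all terminology we allow $N$ to stand for $x=N\cap\F$. For $a\subseteq\omega_2$ let
\[
N(a)=\{f(s): f\in N\text{ is a function on }\omega_2^{<\omega}\text{ and }s\in a^{<\omega}\}.
\]
These facts are standard.
\begin{enumerate}[label=(F\arabic*)]
\item $N\cup a\subseteq N(a)\prec H(\theta)$, and $N(a)(a')=N(a\cup a')$.
\item $\delta_N=N\cap\omega_1$, and $a$ is $N$-small iff $N(a)\cap\omega_1=N\cap\omega_1$.
\item If $\mathcal C\in N$ contains a club in $[\F]^\omega$, then $N\cap\F\in\mathcal C$.
\end{enumerate}

\begin{definition}
The (cofinal) \emph{strong Chang's conjecture} $\SCC$ asserts that for club many $x\in[\F]^\omega$ there are unboundedly many $\zeta<\omega_2$ such that $\{\zeta\}$ is $x$-small.
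\end{definition}

By (F3), under $\SCC$ this holds for $x=N\cap\F$ whenever $N$ is a model. Both theorems will be proved in the following stronger form.

\begin{definition}
$\CCcl$ asserts that for every $d:\omega_2\to\omega_1$ and every model $N$ containing $d$, there is an $N$-small closed copy of $\omega_1$ on which $d$ is constant.
\end{definition}

Given $c$, apply $\CCcl$ to $d(\alpha)=c(\{\alpha\})$ and a model $N$ containing $c$. The resulting set $A$ satisfies $c''[A]^{<\omega}\subseteq N(A)\cap\omega_1=\delta_N$, which is the conclusion of Theorem \ref{thm:main}. Moreover, $N(A)\cap\beta$ is countable for each $\beta\in N(A)\cap\omega_2$. Hence $N(A)$ is an elementary submodel whose trace on $\omega_1$ is countable, and whose trace on $\omega_2$ has order type $\omega_1$ and contains a club in its supremum. This is the Club Chang's Conjecture.

\section{Proof of the main theorem}

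\subsection{Trees of small sets}

\begin{definition}\label{def:tree}
Let $x\in[\F]^\omega$. An \emph{$x$-tree} is a family $\vec a=\langle a_t:t\in\omega_2^{<\omega}\rangle$ of countable $x$-small sets such that
\[
a_t\subseteq a_{t\cat\eta}\quad\text{and}\quad \sup a_{t\cat\eta}\geq\eta
\]
for all $t$ and all $\eta<\omega_2$. For $b:\omega\to\omega_2$, let $a_b=\bigcup_{n}a_{b\res n}$.

We say that $x$ \emph{closes in} $E\subseteq\omega_2$ if for every $x$-tree $\vec a$ there is $b:\omega\to\omega_2$ such that $\sup a_b\in E$ and $a_b\cup\{\sup a_b\}$ is $x$-small.
\end{definition}

If $\SCC$ holds and $N$ is a model, then every countable $N$-small set is the root $a_\emptyset$ of an $N$-tree. Indeed, let $a_{t\cat\eta}=a_t\cup\{\zeta\}$, where $\zeta\geq\eta$ and $\{\zeta\}$ is $N(a_t)$-small.

A node of a tree $T\subseteq\omega_2^{<\omega}$ is \emph{splitting} if it has $\aleph_2$ immediate successors in $T$. \emph{Namba forcing} $\Nm$ consists of the nonempty trees in which every node has a splitting extension, ordered by inclusion. For $s\in T$, let $T\res s$ be the set of nodes of $T$ comparable with $s$.

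The next proposition adapts Shelah's argument for the semiproperness of $\Nm$ \cite[XII.2]{Shelah}. What matters for us is that the tree $\vec a$ is arbitrary and is given in advance.

\begin{proposition}\label{prop:namba}
Let $N$ be a model, $\vec a$ an $N$-tree and $T\in\Nm\cap N$. There is $T^*\leq T$ such that whenever $g\ni T^*$ is generic, $V[g]$ contains some $b:\omega\to\omega_2^V$ with the following properties, where $N_b=\bigcup_nN(a_{b\res n})$:
\begin{enumerate}
\item $\sup a_b=\omega_2^V$,
\item $N_b[g]\cap Z=N_b\cap Z$ for every $Z\in N_b$.
\end{enumerate}
In particular $N_b[g]\cap\omega_1^V=\delta_N$, and so $\SCC$ implies that $\Nm$ is semiproper.
\end{proposition}

\begin{proof}
For each $t$, list the dense open subsets of $\Nm$ that belong to $N(a_t)$ as $\langle D^t_l:l<\omega\rangle$. Fix a surjection $n\mapsto(m_n,l_n)$ from $\omega$ onto $\omega\times\omega$ with $m_n\leq n$. By recursion on the length of $u\in\omega_2^{<\omega}$ we choose $t_u\in\omega_2^{|u|}$, conditions $T_u\leq T'_u$ in $N(a_{t_u})$, and a node $s_u$. Begin with $t_\emptyset=\emptyset$ and $T'_\emptyset=T$.

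Suppose that $t_u$ and $T'_u$ are given, and let $n=|u|$. Inside $N(a_{t_u})$, choose $T_u\leq T'_u$ in $D^{t_u\res m_n}_{l_n}$ and a splitting node $s_u$ of $T_u$ such that $T_u=T_u\res s_u$. The set $B_u=\{\nu:s_u\cat\nu\in T_u\}$ is unbounded in $\omega_2$ and belongs to $N(a_{t_u})$. If $\rho<\eta<\omega_2$, then $a_{t_u\cat\eta}$ has an element above $\rho$, so $N(a_{t_u\cat\eta})$ contains an element of $B_u$ above $\rho$. We can therefore find strictly increasing sequences $\langle\eta_\xi:\xi<\omega_2\rangle$ and $\langle\nu_\xi:\xi<\omega_2\rangle$ with $\nu_\xi\in B_u\cap N(a_{t_u\cat\eta_\xi})$. Put
\[
t_{u\cat\xi}=t_u\cat\eta_\xi\quad\text{and}\quad T'_{u\cat\xi}=T_u\res(s_u\cat\nu_\xi).
\]

Let $T^*$ be the set of initial segments of the nodes $s_u$. Each $s_u$ is splitting in $T^*$, and every other node has exactly one immediate successor. So $T^*$ is a condition below $T$, and $T^*\res s_u\leq T_u$ for all $u$. For each $n$, the set $\{T^*\res s_u:|u|=n\}$ is a maximal antichain below $T^*$.

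A generic $g\ni T^*$ thus determines $w:\omega\to\omega_2^V$ with $T^*\res s_{w\res n}\in g$ for all $n$. Every condition below $T^*$ has some $s_u$ as a splitting node, and then contains $s_{u\cat\xi}$ for unboundedly many $\xi$. Hence $w$ is unbounded in $\omega_2^V$. Let $b=\bigcup_nt_{w\res n}$. Since $b(n)\geq w(n)$ for all $n$, (1) holds.

Every dense open $D\in N_b$ equals $D^{b\res m_n}_{l_n}$ for some $n$, and then $T_{w\res n}\in D\cap g\cap N_b$. Given a name $\tau\in N_b$ and $Z\in N_b$, apply this to the set of conditions that either force $\tau\notin\check Z$ or force $\tau=\check z$ for some $z\in Z$. This gives (2).
\end{proof}

Although $N_b$ is not in $V$, it is an elementary submodel of $H(\theta)^V$. So, as usual, $N_b[g]$ is a countable elementary submodel of $H(\theta)^{V[g]}$.

\subsection{Closing a branch}

Besides MM itself, we use three of its standard consequences. For the first two see \cite{FMS}, and for the third see \cite[proof of Theorem 2.53]{Woodin}.
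\begin{enumerate}[label=(M\arabic*)]
\item The nonstationary ideal on $\omega_1$ is $\aleph_2$-saturated.
\item If $\omega_1\subseteq Y$ and $\mathcal B\subseteq[Y]^\omega$ is stationary, then there is a continuous increasing chain $\langle y_i:i<\omega_1\rangle$ in $[Y]^\omega$, whose union contains $\omega_1$, such that $\{i:y_i\in\mathcal B\}$ is stationary.
\item If $R$ preserves stationary subsets of $\omega_1$, $\chi$ is a large regular cardinal and $z\in H(\chi)$, then there are $W\prec H(\chi)$ of size $\aleph_1$ with $\omega_1\cup\{R,z\}\subseteq W$ and a filter on $R\cap W$ that meets every dense subset of $R$ belonging to $W$.
\end{enumerate}

It is well known that (M2) implies $\SCC$. We recall the argument, since the next proof ends in the same way. Identify each countable ordinal with a constant function in $\F$, and suppose that the set $\mathcal B$ of those $x$ with only boundedly many $x$-small singletons is stationary. Take $\langle y_i:i<\omega_1\rangle$ as in (M2), and take $\zeta<\omega_2$ above the bounds of all $y_i\in\mathcal B$. For club many $i$ we have $\delta_{y_i}=i$ and $f(s)<i$ for all $f\in y_i$ and $s\in\{\zeta\}^{<\omega}$. One of these $y_i$ is in $\mathcal B$, a contradiction.

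\begin{proposition}\label{prop:closing}
Assume MM, and let $d:\omega_2\to\omega_1$. Then for club many $x\in[\F]^\omega$ there is $k<\omega_1$ such that $x$ closes in $d^{-1}\{k\}$.
\end{proposition}

\begin{proof}
Suppose that the set $\mathcal B$ of those $x$ that close in no fiber of $d$ is stationary. For $S\subseteq\omega_1$, let $\mathcal B_S=\{x\in\mathcal B:\delta_x\in S\}$.

We first find a stationary $S^*\subseteq\omega_1$ such that $\mathcal B_S$ is stationary for every stationary $S\subseteq S^*$. Among the stationary sets $S$ for which $\mathcal B_S$ is nonstationary, take a maximal family with pairwise nonstationary intersections. By (M1) we can list it as $\langle S_i:i<\omega_1\rangle$, padding with empty sets if necessary. Let $S^*$ be the complement of its diagonal union. If a model $N$ contains $\mathcal B$ and this sequence, and $\delta_N\in S_i$ for some $i<\delta_N$, then $N\cap\F\notin\mathcal B$ by (F3). Hence $\mathcal B_{S^*}$ is stationary, and so is $S^*$. By maximality, $S^*$ is as required.

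Fix $e:S^*\to\omega_1$ with all fibers stationary. For each $x\in\mathcal B_{S^*}$, fix an $x$-tree $\vec a^{\,x}$ witnessing that $x$ does not close in $d^{-1}\{e(\delta_x)\}$. Let $Z=\F\cup\omega_2$, computed in $V$.

Since $\SCC$ holds, $\Nm$ preserves $\omega_1$. In an extension $V[g]$ by $\Nm$, let $\mathcal E$ be the set of countable $y\subseteq Z$ such that $y\cap\omega_1$ is an ordinal and, if this ordinal is in $S^*$, there are $x\in\mathcal B_{S^*}$ and $b:\omega\to\omega_2^V$ with
\[
\delta_x=y\cap\omega_1,\qquad x\cup a^x_b\subseteq y,\qquad \sup a^x_b=\omega_2^V.
\]

\begin{claim}\label{claim:stationary}
For every stationary $S\subseteq\omega_1$ in $V$, $\Nm$ forces that $\{y\in\dot{\mathcal E}:y\cap\omega_1\in S\}$ is stationary in $[Z]^\omega$.
\end{claim}

\begin{proof}[Proof of the claim]
Shrinking $S$, we may assume that $S\subseteq S^*$ or $S\cap S^*=\emptyset$. Let $T\in\Nm$, and let $\dot F$ be a name for a function from $Z^{<\omega}$ to $Z$. Choose a model $N$ containing $T$ and $\dot F$ with $\delta_N\in S$. In the first case we also arrange that $x=N\cap\F\in\mathcal B$, and let $\vec a=\vec a^{\,x}$. In the second case let $\vec a$ be any $N$-tree.

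Take $T^*\leq T$ from Proposition \ref{prop:namba}, a generic $g\ni T^*$, and the corresponding $b$. The countable set $y=N_b\cap Z$ is closed under $\dot F^g$ by (2), and $y\cap\omega_1=\delta_N$. It includes $N\cap\F$ and $a_b$, so $y\in\mathcal E$ by (1).
\end{proof}

In $V[g]$, let $C$ be the poset of continuous increasing chains $\langle y_i:i\leq\alpha\rangle$ of elements of $\mathcal E$, with $\alpha<\omega_1$, ordered by end-extension. As $\mathcal E$ is cofinal in $[Z]^\omega$, for each $z\in Z$ the chains whose last member contains $z$ are dense. If $X$ is a model of $V[g]$ containing $C$ and $X\cap Z\in\mathcal E$, then every $X$-generic descending sequence of conditions has a lower bound, obtained by putting $X\cap Z$ on top. By Claim \ref{claim:stationary}, it follows that $C$ adds no $\omega$-sequences of ordinals and that $R=\Nm*\dot C$ preserves all stationary subsets of $\omega_1$ from $V$. The generic chain covers $Z$, so it has length $\omega_1$.

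Apply (M3) to $R$, with $W$ containing all the objects fixed above. Let $\pi:\bar W\to W$ be the inverse of the transitive collapse, and let $\gamma=W\cap\omega_2$. Then $\gamma$ is an ordinal below $\omega_2$, it is the $\omega_2$ of $\bar W$, and $\pi\res\gamma$ is the identity. The filter gives a generic extension of $\bar W$ containing a generic chain $\langle\bar y_i:i<\omega_1\rangle$. Let $y_i=\pi''\bar y_i$. This is a continuous increasing chain of countable subsets of $Z$ whose union contains $\omega_1$.

Note that $\pi(v)=\pi''v$ whenever $v$ is countable in $\bar W$. This applies to each member of $\pi^{-1}(\mathcal B)$, and to each set in the tree attached to it. So the definition of $\mathcal E$ yields the following in $V$: if $y_i\cap\omega_1\in S^*$, there are $x\in\mathcal B_{S^*}$ and $b:\omega\to\gamma$ with
\begin{equation}\label{eq:reflected}
\delta_x=y_i\cap\omega_1,\qquad x\cup a^x_b\subseteq y_i,\qquad \sup a^x_b=\gamma. \tag{$*$}
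\end{equation}

The point is that $\gamma$ does not depend on $i$. For club many $i<\omega_1$ we have $y_i\cap\omega_1=i$ and
\[
f(s)<i\quad\text{for all }f\in y_i\cap\F\text{ and }s\in\bigl((y_i\cap\omega_2)\cup\{\gamma\}\bigr)^{<\omega}.
\]
Choose such an $i$ in $S^*$ with $e(i)=d(\gamma)$, and take $x$ and $b$ as in \eqref{eq:reflected}. Then $a^x_b\cup\{\sup a^x_b\}$ is $x$-small and $d(\sup a^x_b)=e(\delta_x)$. This contradicts the choice of $\vec a^{\,x}$.
\end{proof}

\subsection{Adding the closed set}

The following property is a simple relative of Shelah's $S$-condition \cite[Chapter XI]{Shelah}.

\begin{definition}\label{def:complete}
A poset $P$ is \emph{branch complete} if there is $h:P\to\omega_2$ such that
\begin{enumerate}[label=(\roman*)]
\item for all $p\in P$ and $\eta<\omega_2$ there is $q\leq p$ with $h(q)\geq\eta$, and
\item whenever $\langle p_t:t\in\omega_2^{<\omega}\rangle$ satisfies $p_{t\cat\eta}\leq p_t$ and $h(p_{t\cat\eta})\geq\eta$ for all $t$ and $\eta$, there is $b:\omega\to\omega_2$ such that $\{p_{b\res n}:n<\omega\}$ has a lower bound.
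\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:semiproper}
Assume $\SCC$. Every branch complete poset $P$ is semiproper and adds no $\omega$-sequences of ordinals.
\end{proposition}

\begin{proof}
Let $X$ be a model containing $P$, let $h\in X$ witness branch completeness, and let $p\in P\cap X$. List the dense open subsets of $P$ that belong to $X$ as $\langle D_n:n<\omega\rangle$. We define models $X_t\supseteq X$ with $X_t\cap\omega_1=\delta_X$ and conditions $p_t\in X_t$, starting from $X_\emptyset=X$ and $p_\emptyset=p$. Given $t$ and $\eta$, use $\SCC$ to find $\zeta\geq\eta$ such that $\{\zeta\}$ is $X_t$-small, and let $X_{t\cat\eta}=X_t(\{\zeta\})$. Inside this model choose $p_{t\cat\eta}\leq p_t$ in $D_{|t|}$ with $h(p_{t\cat\eta})\geq\zeta$.

By (ii), some $\{p_{b\res n}:n<\omega\}$ has a lower bound $q$. It belongs to every $D_n$, which proves the second assertion. Suppose $\dot\alpha\in X$ is a name for a countable ordinal. Then some $p_{b\res n}$ decides $\dot\alpha$, and the value lies in $X_{b\res n}\cap\omega_1=\delta_X$. Thus $q$ is $(X,P)$-semigeneric.
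\end{proof}

For a model $N$ and $E\subseteq\omega_2$, let $P(N,E)$ be the set of countable $N$-small subsets of $E$ that are closed in $\omega_2$, ordered by end-extension.

\begin{proposition}\label{prop:poset}
Assume $\SCC$, and suppose that the model $N$ closes in $E$. Then $P(N,E)$ is branch complete, and for each $\alpha<\omega_1$ the conditions of order type greater than $\alpha$ are dense.
\end{proposition}

\begin{proof}
Let $h(p)=\sup p$. For (i), fix $p$ and $\eta$. By $\SCC$ applied to $N(p)$, there is $\zeta>\max\{\eta,\sup p\}$ such that $p\cup\{\zeta\}$ is $N$-small. Take an $N$-tree with this root, and a branch $b$ as in Definition \ref{def:tree}. Then $p\cup\{\sup a_b\}$ is the required extension.

A family $\langle p_t:t\in\omega_2^{<\omega}\rangle$ as in (ii) is itself an $N$-tree. If $b$ is as in Definition \ref{def:tree}, then $p_b\cup\{\sup p_b\}$ is a closed $N$-small subset of $E$ that end-extends every $p_{b\res n}$.

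By (i), the union of a generic filter is cofinal in $\omega_2^V$. By Proposition \ref{prop:semiproper} it is therefore uncountable, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We show that MM implies $\CCcl$. Let $N$ be a model containing $d:\omega_2\to\omega_1$. By Proposition \ref{prop:closing} and (F3), $N$ closes in some fiber $E$ of $d$. By Propositions \ref{prop:semiproper} and \ref{prop:poset}, $P(N,E)$ is semiproper, so it preserves stationary subsets of $\omega_1$. Now MM gives a filter containing conditions of arbitrarily large countable order type. Its union is an $N$-small closed copy of $\omega_1$ contained in $E$.
\end{proof}

\section{A model of the continuum hypothesis}

We now prove Theorem \ref{thm:CH}. Generic elementary embeddings will replace the two applications of MM, and Jensen's theory of subcomplete forcing \cite{Jensen} will ensure that no reals are added.

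\subsection{Subcompleteness}

Let $\dens(P)$ be the least size of a dense subset of $P$. A transitive model $\bar H$ of $\mathrm{ZFC}^-$ is \emph{full} if for some $\gamma>0$, $L_\gamma(\bar H)\models\mathrm{ZFC}^-$ and every function in $L_\gamma(\bar H)$ from an element of $\bar H$ into $\bar H$ has its range in $\bar H$.

\begin{definition}[\cite{Jensen}]\label{def:subcomplete}
A poset $P$ is \emph{subcomplete} if the following holds for all sufficiently large $\theta$. Let $H=L_\tau[B]\models\mathrm{ZFC}^-$, with $\theta<\tau$ and $H(\theta)\subseteq H$. Let $\sigma:\bar H\to H$ be elementary, where $\bar H$ is countable, transitive and full, and $\sigma(\bar P,\bar\theta)=(P,\theta)$. Let $s\subseteq\bar H$ be finite with $\bar P,\bar\theta\in s$, and let $\bar g\subseteq\bar P$ be generic over $\bar H$. Then some condition of $P$ forces that there is an elementary $\sigma':\bar H\to H$ such that
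\begin{enumerate}[label=(\alph*)]
\item $\sigma'\res s=\sigma\res s$,
\item $\sigma'$ maps $\bar g$ into the generic filter,
\item $\Hull^H(\mu\cup\ran\sigma')=\Hull^H(\mu\cup\ran\sigma)$, where $\mu=\dens(P)$.
\end{enumerate}
\end{definition}

Note that the equality in (c) persists when $\mu$ is increased. The \emph{lottery sum} of a family of posets is their disjoint union. We use the following results.
\begin{enumerate}[label=(S\arabic*)]
\item Countably closed posets are subcomplete, and subcomplete posets add no reals. Subcompleteness is preserved by two-step iterations \cite{Jensen} and by lottery sums \cite{Minden}.
\item If $2^\omega=\omega_1$ and $2^{\omega_1}=\omega_2$, then $\Nm$ is subcomplete \cite{Jensen}.
\end{enumerate}

\begin{proposition}\label{prop:subcomplete}
Suppose that $\Nm$ is subcomplete. Then so is every branch complete poset $P$ with $\dens(P)\geq\dens(\Nm)$.
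\end{proposition}

\begin{proof}
Let $\mu=\dens(\Nm)$. Fix a large $\theta$ and $\sigma,s,\bar g$ as in Definition \ref{def:subcomplete}. By elementarity, branch completeness is witnessed by some $h=\sigma(\bar h)$, and we may assume that $\bar h\in s$. Write $\bar H=\{z_n:n<\omega\}$. Let $\Sigma$ be the set of elementary maps $\sigma':\bar H\to H$ in $V$ that satisfy (a), and satisfy the equality in (c) for our $\mu$.

\begin{claim}\label{claim:move}
Let $\sigma_0\in\Sigma$, let $u\supseteq s$ be a finite subset of $\bar H$, and let $\eta<\omega_2$. There are $\sigma_1\in\Sigma$ and $\bar\zeta<\omega_2^{\bar H}$ such that $\sigma_1\res u=\sigma_0\res u$ and $\sigma_1(\bar\zeta)\geq\eta$.
\end{claim}

\begin{proof}[Proof of the claim]
The poset $\Nm$ is definable in $H$. Apply its subcompleteness to $\sigma_0$, to $u\cup\{\Nm^{\bar H}\}$ and to any Namba generic filter over $\bar H$. In some Namba extension we obtain an elementary $\sigma^*$ that agrees with $\sigma_0$ on $u$ and satisfies (c). By (b), every value of the generic branch is in its range. So $\sigma^*(\bar\zeta)\geq\eta$ for some $\bar\zeta<\omega_2^{\bar H}$.

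Consider the tree of finite increasing sequences $\langle e_m:m<n\rangle$ of finite partial elementary maps from $\bar H$ to $H$, all extending $\sigma^*\res(u\cup\{\bar\zeta\})$, such that $z_m\in\dom e_m$,
\[
\ran e_m\subseteq\Hull^H(\mu\cup\ran\sigma)\quad\text{and}\quad\sigma(z_m)\in\Hull^H(\mu\cup\ran e_m).
\]
This tree belongs to $V$, and $\sigma^*$ gives an infinite branch through it. By absoluteness it has an infinite branch in $V$, whose union is the required $\sigma_1$.
\end{proof}

For $t\in\omega_2^{<\omega}$ we define $\sigma_t\in\Sigma$, a finite set $u_t\supseteq s$ and $\bar p_t\in\bar g\cap u_t$. Start with $\sigma_\emptyset=\sigma$, any $\bar p_\emptyset\in\bar g$, and $u_\emptyset=s\cup\{\bar p_\emptyset\}$. Given $t$ of length $n$ and $\eta<\omega_2$, apply Claim \ref{claim:move} to $\sigma_t$, $u_t$ and $\eta$ to get $\sigma_{t\cat\eta}$ and $\bar\zeta$. By genericity, choose $\bar p_{t\cat\eta}\in\bar g$ below $\bar p_t$, and below $z_n$ in case $z_n\in\bar g$, such that $\bar h(\bar p_{t\cat\eta})\geq\bar\zeta$. Choose a finite $u_{t\cat\eta}\supseteq u_t\cup\{z_n,\bar p_{t\cat\eta}\}$ large enough that $\sigma(z_n)\in\Hull^H(\mu\cup\sigma_{t\cat\eta}''u_{t\cat\eta})$.

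The conditions $p_t=\sigma_t(\bar p_t)$ are as in Definition \ref{def:complete}(ii), so some $\{p_{b\res n}:n<\omega\}$ has a lower bound $q$. The map $\sigma'=\bigcup_n\sigma_{b\res n}\res u_{b\res n}$ belongs to $\Sigma$, and $q$ lies below $\sigma'(\bar p)$ for every $\bar p\in\bar g$. Since $\mu\leq\dens(P)$, the condition $q$ is as required.
\end{proof}

\subsection{The iteration}

Define a revised countable support iteration $\langle\mathbb P_\alpha,\dot{\mathbb Q}_\alpha\rangle$ as follows. If $\alpha$ is inaccessible, let $\mathbb L_\alpha$ be the lottery sum of all posets in $V^{\mathbb P_\alpha}$ of rank less than $\alpha+\omega$ that are both semiproper and subcomplete. Otherwise let $\mathbb L_\alpha$ be trivial. Let $\mathbb Q_\alpha$ be $\mathbb L_\alpha$ followed by the countably closed collapse of $2^{|\mathbb P_\alpha*\dot{\mathbb L}_\alpha|+\aleph_1}$ to $\omega_1$.

Every $\mathbb Q_\alpha$ is nontrivial, semiproper and subcomplete, and makes $\mathbb P_\alpha$ of size at most $\aleph_1$. For such iterations, the theorems of Shelah \cite[Chapter X]{Shelah} (see \cite{Fuchs} for the version of the support that Jensen uses) and of Jensen \cite{Jensen} give the following.
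\begin{enumerate}[label=(I\arabic*)]
\item For $\alpha<\beta$, $\mathbb P_\alpha$ forces that the quotient $\mathbb P_\beta/\dot G_\alpha$ is semiproper.
\item Every $\mathbb P_\beta$ is subcomplete, so it adds no reals.
\item If $\kappa$ is Mahlo, then $\mathbb P_\kappa$ is the direct limit of the earlier stages, may be regarded as a subset of $V_\kappa$, and is $\kappa$-c.c.
\end{enumerate}
Consequently, for $\kappa$ Mahlo, $\mathbb P_\kappa$ forces $2^\omega=\omega_1$ and $2^{\omega_1}=\omega_2=\kappa$.

Let $j:V\to M$ be the ultrapower by a normal measure on $\kappa$, and let $G\subseteq\mathbb P_\kappa$ be generic. By (I3), $M[G]$ is closed under $\kappa$-sequences in $V[G]$. In particular, the two models have the same $\F$, the same $\Nm$ and the same $x$-trees. The poset $j(\mathbb P_\kappa)$ is the iteration of length $j(\kappa)$ defined in $M$, and its first $\kappa$ stages form $\mathbb P_\kappa$. Let $\mathbb R=j(\mathbb P_\kappa)/G$, which is semiproper in $M[G]$. Whenever $K\subseteq\mathbb R$ is generic over $V[G]$, $j$ extends to
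\[
j:V[G]\to M[G][K].
\]

In $V[G]$, choose for each $f\in\F$ an $\mathbb R$-name $\dot f\in M[G]$ for $j(f)$, and fix a sufficiently large regular $\theta$. Call a countable $N\prec H(\theta)^{M[G]}$ \emph{suitable} if it contains $\mathbb R$ and is closed under $f\mapsto\dot f$. Suitable models form a club in $V[G]$. Each of them belongs to $M[G]$ and contains $\kappa=\omega_2^{M[G]}$. If $N$ is suitable and $x=N\cap\F$, then
\begin{equation}\label{eq:jx}
j(x)=j''x\subseteq N[K]\quad\text{and}\quad\delta_{j(x)}=\delta_x. \tag{$**$}
\end{equation}

The next proposition is Shelah's argument from \cite[XII.2]{Shelah}.

\begin{proposition}\label{prop:SCC}
If $\kappa$ is measurable, then $\mathbb P_\kappa$ forces $\SCC$.
\end{proposition}

\begin{proof}
Let $N$ be suitable and $x=N\cap\F$. Let $K$ contain an $(N,\mathbb R)$-semigeneric condition. Then $N[K]\cap\omega_1=\delta_x$, so $\{\kappa\}$ is $j(x)$-small by \eqref{eq:jx}. By elementarity, for every $\eta<\kappa$ there is $\zeta\geq\eta$ such that $\{\zeta\}$ is $x$-small.
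\end{proof}

From now on we assume that the measure concentrates on measurable cardinals, so that $\kappa$ is measurable in $M$. By Proposition \ref{prop:SCC}, $\SCC$ holds in both $V[G]$ and $M[G]$.

\begin{proposition}\label{prop:closing2}
The conclusion of Proposition \ref{prop:closing} holds in $V[G]$.
\end{proposition}

\begin{proof}
In $M[G]$, $\Nm$ is semiproper by Proposition \ref{prop:namba} and subcomplete by (S2). So it is a summand of the lottery at stage $\kappa$. The part of $\mathbb R$ that chooses this summand has the form $\Nm*\dot{\mathbb R}'$, where $\dot{\mathbb R}'$ is forced over $M[G]$ to be semiproper.

Given $d:\kappa\to\omega_1$ in $V[G]$, fix $k<\omega_1$ and a condition $(T,\dot r)$ in $\Nm*\dot{\mathbb R}'$ that forces $j(d)(\kappa)=k$. Let $N$ be a suitable model containing this condition and this factorization. It suffices to show that $x=N\cap\F$ closes in $d^{-1}\{k\}$.

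Let $\vec a$ be an $x$-tree. Apply Proposition \ref{prop:namba} in $M[G]$ to $N$, $\vec a$ and $T$. Let $g\ni T^*$ be generic over $V[G]$, and let $b\in M[G][g]$ be the resulting branch. In $M[G][g]$, $N_b[g]$ is a model containing $\mathbb R'$ and $\dot r^g$. Take $K'\subseteq\mathbb R'$ generic over $V[G][g]$ and containing an $(N_b[g],\mathbb R')$-semigeneric condition below $\dot r^g$. Extend $j$ using $K=g*K'$.

Now $N_b[g][K']\cap\omega_1=\delta_x$, and $N_b[g][K']$ includes both $a_b\cup\{\kappa\}$ and, by \eqref{eq:jx}, $j(x)$. Hence $a_b\cup\{\kappa\}$ is $j(x)$-small. Moreover $\sup a_b=\kappa$, $j(d)(\kappa)=k$, and $j(\vec a)_t=a_t$ for all $t\in\kappa^{<\omega}$. So in $M[G][K]$ the tree $j(\vec a)$ has a branch as required by Definition \ref{def:tree}. By elementarity, so does $\vec a$ in $V[G]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CH}]
We verify $\CCcl$ in $V[G]$. Let $N$ be a model of $V[G]$ containing $d:\kappa\to\omega_1$, and let $x=N\cap\F$. By Proposition \ref{prop:closing2} and (F3), $N$ closes in a fiber $E$ of $d$. So Proposition \ref{prop:poset} applies to $P=P(N,E)$. As $|P|=\kappa$ and $M[G]$ is closed under $\kappa$-sequences, $P$ belongs to $M[G]$ and is branch complete there.

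In $M[G]$, let $P^*$ be the lottery sum of copies of $P$ indexed by $\mathcal P(\kappa)$. It is branch complete, and $\dens(P^*)\geq2^\kappa\geq\dens(\Nm)$. By Propositions \ref{prop:semiproper} and \ref{prop:subcomplete}, applied in $M[G]$, it is a summand of the lottery at stage $\kappa$. Extend $j$ using a generic $K$ that chooses $P^*$.

Then $M[G][K]$ contains a closed copy $A\subseteq E$ of $\omega_1$ such that $f(s)<\delta_x$ for all $f\in x$ and $s\in A^{<\omega}$. We have $j(x)=j''x$, $j(f)\res\kappa^{<\omega}=f$ for $f\in x$, and $j(d)\res\kappa=d$. So $A$ is $j(x)$-small and $j(d)$ is constant on $A$. By elementarity, $V[G]$ contains an $x$-small closed copy of $\omega_1$ on which $d$ is constant.
\end{proof}

\section{Optimality}

Two features of Theorem \ref{thm:main} are sharp by earlier results. The ordinal $\omega_2$ cannot be lowered, by \cite{T87}. Countably many colors on pairs cannot be reduced further on any cardinal, not even by omitting one of them, by \cite[Theorem 1.1]{TZ}. We add two simple observations. The first is that the order type cannot be increased, however large the underlying cardinal is.

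\begin{proposition}
For every cardinal $\kappa$ there is $c:[\kappa]^2\to\omega_1$ such that $c''[A]^2=\omega_1$ for every closed copy $A\subseteq\kappa$ of $\omega_1+1$.
\end{proposition}

\begin{proof}
Fix $e:\omega_1\to\omega_1$ with all fibers stationary. For $\beta<\kappa$ of cofinality $\omega_1$, fix a club $C_\beta\subseteq\beta$ of order type $\omega_1$, and let $c(\alpha,\beta)=e(\otp(C_\beta\cap\alpha))$ for $\alpha<\beta$. Give all other pairs the color $0$. If $A$ is a closed copy of $\omega_1+1$ with maximum $\beta$, then $A\cap C_\beta$ is a club in $\beta$. So $\{\otp(C_\beta\cap\alpha):\alpha\in A\cap C_\beta\}$ is a club in $\omega_1$, and it meets every fiber of $e$.
\end{proof}

The second is that MM cannot be replaced by the Proper Forcing Axiom, even in the presence of $\SCC$. The proof adapts Silver's idea of coloring ordinals by their cofinality in an inner model (see \cite{Friedman}).

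\begin{proposition}\label{prop:PFA}
Relative to a supercompact cardinal, it is consistent that $\mathrm{PFA}$ and $\SCC$ hold and that for every $\kappa$ some $c:[\kappa]^2\to\omega_1$ takes all values on every closed copy of $\omega_1$.
\end{proposition}

\begin{proof}
In $V_0$, let $\mu$ be an inaccessible cardinal below a supercompact one. Let $V_1$ be the extension by $\Col(\omega,{<}\mu)$. Let $V_2$ be the extension of $V_1$ by the usual proper iteration for $\mathrm{PFA}$. This iteration forces $\mathrm{PFA}^+$, which implies (M2) \cite{FMS} and hence $\SCC$.

For $i<\mu$, let $E_i$ be the class of ordinals that have cofinality $\aleph_{i+1}$ in $V_0$. Suppose that $\gamma$ has cofinality $\omega_1=\mu$ in $V_2$. Then $\cf^{V_0}(\gamma)\geq\mu$, so each $E_i\cap\gamma$ is stationary in $V_0$. By the $\mu$-chain condition it is stationary in $V_1$, where it consists of ordinals of countable cofinality. By properness it is stationary in $V_2$. Hence in $V_2$ every closed copy of $\omega_1$ meets every $E_i$. For $\alpha<\beta<\kappa$, let $c(\alpha,\beta)=i$ if $\alpha\in E_i$, and let $c(\alpha,\beta)=0$ if there is no such $i$.
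\end{proof}

\section{Open questions}

Our proof places $A$ inside some piece of a given partition of $\omega_2$, but it does not let us choose the piece.

\begin{question}
Is it consistent that for every stationary $S\subseteq\omega_2\cap\cof(\omega)$ and every $c:[\omega_2]^2\to\omega_1$, there is a closed copy $A\subseteq S$ of $\omega_1$ with $c''[A]^2$ countable? Does this follow from MM?
\end{question}

Chang's conjecture is equiconsistent with an $\omega_1$-Erd\H{o}s cardinal (see \cite{DL}). This leaves a gap below the hypothesis of Theorem \ref{thm:CH}.

\begin{question}
What are the exact consistency strengths of the Club Chang's Conjecture and of $\CCcl$?
\end{question}

\begin{question}
Is it consistent that every $c:[\omega_3]^2\to\omega_2$ takes at most $\aleph_1$ values on some closed copy of $\omega_2$?
\end{question}

\end{document}
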